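# Short proofs of the push-forward and model structure theorems for Feynman categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the main theorems of Kaufmann and Ward from one fact: on a Feynman category, strong monoidal functors are coreflective among lax ones. A Kan extension is then strong monoidal because it is a retract of its coreflection. For topological spaces, the analysis of cell attachments is replaced by a single lifting into a cone.

## 1. Statements and earlier work

Categories are locally small, except possibly functor categories. "Strong" and "lax" mean strong and lax *symmetric* monoidal. For such functors, Hom denotes monoidal natural transformations. We write $\mathcal W^\otimes$ for the free symmetric monoidal category on $\mathcal W$.

Let $\mathcal F$ be a symmetric monoidal category, $\mathcal V$ a groupoid, and $\iota:\mathcal V\to\mathcal F$ a functor. We call the objects $\iota v$ *vertices* and omit $\iota$. Put

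$$\mathcal F_0=\mathrm{Iso}(\mathcal F),\qquad \mathcal F_1=\mathrm{Iso}(\mathcal F\downarrow\mathcal F),\qquad \mathcal V_1=\mathrm{Iso}(\mathcal F\downarrow\mathcal V).$$

These are the groupoids of objects, of arrows, and of arrows ending at a vertex. The data form a **Feynman category** [KW] if:

- **(i)** $\mathcal V^\otimes\to\mathcal F_0$ is an equivalence;
- **(ii)** $\mathcal V_1^\otimes\to\mathcal F_1$ is an equivalence;
- **(iii)** each $(\mathcal F\downarrow v)$ is essentially small.

A morphism of Feynman categories gives a strong functor that sends vertices to vertices, up to isomorphism. We use nothing else about morphisms.

Fix a symmetric monoidal category $\mathcal C$. Let $\mathrm{Ops}(\mathcal F)$ be the category of strong functors $\mathcal F\to\mathcal C$, with the pointwise tensor product.

Kaufmann and Ward give the name "main theorem" both to the structural results of their §1 and to the model structure theorem of their §8. We prove both.

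**Theorem A** ([KW, §§1.5–1.6]). *Let $\mathcal C$ be cocomplete, with $\otimes$ preserving colimits in each variable.*

1. *Let $f:\mathcal F\to\mathcal F'$ be a morphism of Feynman categories whose comma categories $(f\downarrow X)$ are essentially small. If $O:\mathcal F\to\mathcal C$ is strong, so is $f_*O=\mathrm{Lan}_fO$. The functor $f_*$ is left adjoint to the restriction $f^*:\mathrm{Ops}(\mathcal F')\to\mathrm{Ops}(\mathcal F)$. Moreover $f^*$ is symmetric monoidal and $f_*$ is symmetric comonoidal.*
2. *The forgetful functor $G:\mathrm{Ops}(\mathcal F)\to\mathrm{Fun}(\mathcal V,\mathcal C)$ has a symmetric comonoidal left adjoint and is monadic.*

The size hypothesis in (1) is automatic when $\mathcal V$ is essentially small. It is used tacitly in [KW] to form the Kan extension. Some such hypothesis is necessary: collapsing a large discrete $\mathcal V$ to a point would require a class-indexed coproduct.

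**Theorem B** ([KW, §8.2 and Appendix B]). *Let $\mathcal V$ be essentially small, as in [KW, §8]. Let $\mathcal C$ be either topological spaces with the Quillen model structure, or a cofibrantly generated model category that is closed symmetric monoidal and satisfies the following conditions.*

1. *Every object is small.*
2. *There are a lax functor $R:\mathcal C\to\mathcal C$ with fibrant values and a monoidal natural weak equivalence $\eta:\mathrm{id}\to R$.*
3. *On the full subcategory of finite tensor products of fibrant objects, there are a lax functor $P$ and a monoidal natural factorization $X\to PX\to X\times X$ of the diagonal. For fibrant $X$, this is a weak equivalence followed by a fibration.*

*Then $\mathrm{Ops}(\mathcal F)$ has a cofibrantly generated model structure whose weak equivalences and fibrations are the maps that are such at every vertex.*

"Spaces" may mean compactly generated spaces, with or without the weak Hausdorff condition, or all topological spaces.

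### Earlier proofs

For Theorem A, [KW] split the comma category over a tensor product into a product of comma categories and compare colimits. The sketch in [AFG, Lemma 4.1.12] also computes these colimits. Getzler [G] had obtained the free functor and monadicity for patterns by a coend calculation.

Batanin, Kock and Weber [BKW] related Getzler's axiom and (ii) to Guitart exactness. They, and independently Caviglia [C], proved that Feynman categories are equivalent to coloured operads. On the operadic side, Blans and Linskens [BL] give a short construction of relative free algebras from the universal property of monoidal envelopes.

For Theorem B, the shortest route I know translates to coloured operads and applies Quillen's path object argument [Q, SS], as in Berger and Moerdijk [BM, Theorem 2.1]. Since spaces are not small, the topological case also needs control of cell attachments of algebras. This is the purpose of Appendix B of [KW]. For props, Fresse [F] treats spaces through a general appendix occupying about half of his paper.

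### What is new

The contribution consists of three simplifications.

| Task | Earlier method | Method here |
|---|---|---|
| Using axiom (ii) | Strictification, formulas for hom-sets, or translation to operads | Use (ii) directly as a universal property (§2) |
| Showing that $\mathrm{Lan}_fO$ is strong | Decomposing comma categories or coends | It is a retract of a strong functor (§3) |
| Smallness in spaces | Analysis of pushouts of algebras | One lifting into a cone (Lemma 6) |

For the free functor alone, the comma category argument is already short. The saving is that §2 serves for all push-forwards and for the model structure, and that the analysis of topological pushouts disappears.

The other ingredients are known. Given [BKW], the coreflection also follows from the universal property of envelopes; compare [CFM, Appendix B]. A special case of its construction is written down, without verification, in [KW, §8.1.5]. I have not found the retract proof or the cone proof in the literature.

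Beyond elementary category theory and topology, we use only Beck's theorem, the small object argument, and the two-out-of-six property. Each is stated where it is used.

## 2. Strong functors are coreflective

The free category $\mathcal W^\otimes$ has the following universal property.

**(U)** *Every functor $\mathcal W\to\mathcal C$ extends to a strong functor on $\mathcal W^\otimes$. If $A$ is strong and $B$ is lax on $\mathcal W^\otimes$, every natural transformation $A|_{\mathcal W}\to B|_{\mathcal W}$ extends uniquely to a monoidal transformation $A\to B$.*

The first extension sends a word to a tensor product. The second is forced to be

$$A(w_1\cdots w_n)\cong\bigotimes Aw_i\longrightarrow\bigotimes Bw_i\longrightarrow B(w_1\cdots w_n),$$

and this is natural and monoidal by the axioms for $A$ and $B$.

By (i) and (ii), property (U) applies to $\mathcal F_0$ and $\mathcal F_1$, with functors extended up to isomorphism. Let $s,t:\mathcal F_1\to\mathcal F_0$ be the source and target functors, which are strict monoidal. For any lax $L:\mathcal F\to\mathcal C$, the maps $L(\phi)$ form a monoidal transformation $Ls\to Lt$.

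**Lemma 1.** *Let $O$ be strong. Let $e:M\to L$ be a monoidal transformation of lax functors that is invertible at vertices. Then composition with $e$ is a bijection $\mathrm{Hom}(O,M)\to\mathrm{Hom}(O,L)$.*

*Proof.* Let $a:O\to L$ be given. By (U), there is a unique monoidal $b:O\to M$ on $\mathcal F_0$ with $eb=a$, namely the extension of $b_v=e_v^{-1}a_v$.

We must show that $b_YO(\phi)=M(\phi)b_X$ for every $\phi:X\to Y$. Both sides are monoidal transformations $Os\to Mt$ on $\mathcal F_1$, so by (U) we may assume that $Y$ is a vertex. After composition with the isomorphism $e_Y$, both sides become $L(\phi)a_X$. ∎

We need one more consequence of the axioms.

**(D)** *Every arrow $\phi:X\to Y_1\otimes\cdots\otimes Y_n$ has the form $(\phi_1\otimes\cdots\otimes\phi_n)\sigma$, with $\sigma$ invertible and $\phi_j$ ending at $Y_j$.*

By (i) we may assume that the $Y_j$ are vertices, and regroup afterwards. By (ii), $\phi=\tau(\bigotimes\phi_k)\sigma$, where $\sigma,\tau$ are invertible and the $\phi_k$ end at vertices. By (i), $\tau$ is a permutation followed by a tensor product of isomorphisms. Move the permutation into $\sigma$ and absorb the isomorphisms into the $\phi_k$. This proves (D).

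**Lemma 2.** *For every lax $L:\mathcal F\to\mathcal C$, there are a strong functor $\widehat L$ and a monoidal transformation $\varepsilon:\widehat L\to L$ that is invertible at vertices.*

*Proof.* Property (U) for $\mathcal F_0$ gives a strong $H:\mathcal F_0\to\mathcal C$ and a monoidal $\varepsilon:H\to L|_{\mathcal F_0}$ that is invertible at vertices. For $\phi:X\to v$ put

$$\theta_\phi=\varepsilon_v^{-1}L(\phi)\,\varepsilon_X:HX\to Hv .$$

This is natural on $\mathcal V_1$. By (U) for $\mathcal F_1$, it extends to a monoidal transformation $\theta:Hs\to Ht$. Uniqueness in (U) gives

$$\varepsilon_Y\theta_\phi=L(\phi)\,\varepsilon_X\quad\text{for all }\phi:X\to Y,\qquad \theta_{\mathrm{id}_X}=\mathrm{id}_{HX}\quad\text{for all }X,\tag{1}$$

because these equations hold on $\mathcal V_1$ and on $\mathcal V$ respectively. For invertible $\sigma$, naturality of $\theta$ along $(\mathrm{id},\sigma):\mathrm{id}\to\sigma$ gives $\theta_\sigma=H\sigma$.

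We claim that $\theta_{\psi\phi}=\theta_\psi\theta_\phi$ for all $X\xrightarrow{\phi}Y\xrightarrow{\psi}Z$. By (1), both sides become $L(\psi\phi)\varepsilon_X$ after composition with $\varepsilon_Z$. So the claim holds when $Z$ is a vertex. Since $\theta$ is natural and monoidal, the claim is preserved by isomorphisms and finite tensor products of composable pairs. Applying (ii) to $\psi$ and then (D) to $\phi$ shows that every pair is isomorphic to a tensor product of pairs ending at vertices. This proves the claim.

Thus $\widehat LX=HX$ and $\widehat L\phi=\theta_\phi$ define a functor extending $H$. Since $\theta$ is monoidal, the structure isomorphisms of $H$ are natural for all arrows, so $\widehat L$ is strong. By (1), $\varepsilon$ is natural on $\mathcal F$. ∎

Together, the lemmas give the coreflection

$$\mathrm{Hom}(O,\widehat L)\cong\mathrm{Hom}(O,L)\qquad(O\text{ strong},\ L\text{ lax}).\tag{2}$$

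## 3. Proof of Theorem A

The next lemma is standard; see for example [FP]. It does not use the Feynman axioms.

**Lemma 3.** *Let $\mathcal C$ be as in Theorem A, let $f$ be strong with essentially small comma categories, and let $O$ be lax. Then $L=\mathrm{Lan}_fO$ has a lax structure making the unit $u:O\to Lf$ monoidal. For every lax $M$, the map $b\mapsto bf\circ u$ is a bijection $\mathrm{Hom}(L,M)\to\mathrm{Hom}(O,Mf)$.*

*Proof.* We have $LX=\mathrm{colim}_{fY\to X}OY$, and $\otimes$ preserves colimits in each variable. So $LX_1\otimes\cdots\otimes LX_n$ is the left Kan extension of $OY_1\otimes\cdots\otimes OY_n$ along $f\times\cdots\times f$, with unit $u^{\otimes n}$.

Define the structure maps of $L$, for $n=0,2$, to be those induced by

$$\bigotimes OY_i\to O\Big(\bigotimes Y_i\Big)\xrightarrow{u}Lf\Big(\bigotimes Y_i\Big)\cong L\Big(\bigotimes fY_i\Big).$$

This makes $u$ monoidal. The unit, symmetry and associativity axioms may be checked after composition with $u^{\otimes n}$ for $n=1,2,3$, where they follow from the axioms for $O$. The same test, with $n=0,2$, shows that a natural transformation $b:L\to M$ is monoidal exactly when $bf\circ u$ is. ∎

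**Proof of A(1).** Let $O$ be strong and $L=\mathrm{Lan}_fO$. Take $\varepsilon:\widehat L\to L$ from Lemma 2. Since $f$ preserves vertices, $\varepsilon f$ is invertible at vertices. By Lemma 1, $u$ lifts to a map $O\to\widehat Lf$. By Lemma 3, this lift corresponds to a monoidal $r:L\to\widehat L$ with $\varepsilon r=\mathrm{id}$.

The structure maps of $L$ are therefore retracts of those of $\widehat L$. A retract of an isomorphism is an isomorphism, so **$L$ is strong**. Lemma 3 now gives the adjunction $f_*\dashv f^*$.

Restriction preserves pointwise tensor products strictly. The comonoidal structure maps

$$f_*(O\otimes O')\to f_*O\otimes f_*O',\qquad f_*\mathbf 1\to\mathbf 1$$

are the adjoints of $u\otimes u$ and of the identity. The two sides of each coherence axiom have the same adjoint, so the axioms hold. ∎

**Proof of A(2).** The groupoid $\mathcal F_0$ is a Feynman category with vertices $\mathcal V$, and $\mathrm{Ops}(\mathcal F_0)\simeq\mathrm{Fun}(\mathcal V,\mathcal C)$ by (U). The inclusion $\mathcal F_0\to\mathcal F$ has essentially small comma categories by (D) and (iii). So A(1) gives a comonoidal left adjoint $\mathrm{Fr}$ of $G$.

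For monadicity we follow [G]. If $D$ is filtered or is the shape of a reflexive pair, then $D$ is connected and $D\to D\times D$ is final. Hence, for a $D$-diagram of strong functors,

$$\mathrm{colim}_d(O_dX\otimes O_dY)\cong\mathrm{colim}_dO_dX\otimes\mathrm{colim}_dO_dY,\qquad\mathrm{colim}_d\mathbf 1\cong\mathbf 1 .$$

So the pointwise colimit is strong, and it is the colimit in $\mathrm{Ops}(\mathcal F)$. Also, $G$ reflects isomorphisms by (i).

Beck's theorem [BW, §3.5] says that a right adjoint is monadic if it reflects isomorphisms, its domain has reflexive coequalizers, and it preserves them. Thus $G$ is monadic. ∎

**Corollary 4.** *For $\mathcal C$ as in Theorem A, the category $\mathrm{Ops}(\mathcal F)$ is cocomplete, and its filtered colimits are pointwise. It is complete if $\mathcal C$ is. Evaluation at a vertex $v$ has a left adjoint $\mathrm{Fr}_v$.*

*Proof.* Filtered colimits were treated above, and monadic functors create limits. For the left adjoint, put $\mathrm{Fr}_vS=\mathrm{Fr}\big(\coprod_{\mathcal V(v,-)}S\big)$.

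For cocompleteness we recall Linton's argument [L]. Put $T=\mathrm{Fr}\,G$. Each $O$ is the reflexive coequalizer of $TTO\rightrightarrows TO$. Families of free objects have coproducts, since $\mathrm{Fr}$ is a left adjoint. So the reflexive coequalizer of $\coprod TTO_i\rightrightarrows\coprod TO_i$ is a coproduct of the $O_i$. Coproducts and reflexive coequalizers give all colimits. ∎

## 4. Proof of Theorem B

In this section spaces are compactly generated, in either convention. They form a cartesian closed category, so Corollary 4 applies. They satisfy B(2) and B(3) with $R=\mathrm{id}$ and $PX=X^{[0,1]}$.

Define fibrations and weak equivalences vertexwise, for maps of *lax* functors as well as strong ones. Call a map in $\mathrm{Ops}(\mathcal F)$

- a *cofibration* if it has the left lifting property against the trivial fibrations of $\mathrm{Ops}(\mathcal F)$;
- *anodyne* if it has that property against all fibrations of $\mathrm{Ops}(\mathcal F)$.

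Anodyne maps are in particular cofibrations.

**Lemma 5.** *Cofibrations lift against trivial fibrations of lax functors. Anodyne maps lift against fibrations of lax functors.*

*Proof.* By (2), a lifting problem against $p:M\to L$ factors through $\widehat p:\widehat M\to\widehat L$. At every vertex, $\widehat p$ is isomorphic to $p$. ∎

### The cone argument

For a space $X$, let $KX=X_+\wedge[0,1]$, where $[0,1]$ is based at $0$. This is the cone on $X$, and $K\emptyset$ is a point. The formula

$$[x,s]\cdot[y,t]=[(x,y),st],$$

with the apex absorbing and with unit $[*,1]$, makes $K$ a lax functor. The multiplication is continuous because products of quotient maps of compactly generated spaces are quotient maps. Each $KX$ is contractible. The maps $\kappa:X\to KX$, $x\mapsto[x,1]$, are topological embeddings and form a monoidal transformation.

**Lemma 6.** *When $\mathcal C$ is spaces, every cofibration $j:A\to B$ is a topological embedding at each vertex.*

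*Proof.* The map $K\circ A\to *$ is a trivial fibration of lax functors. By Lemma 5, there is $g:B\to K\circ A$ with $gj=\kappa$. Since $g_vj_v$ is an embedding, so is $j_v$. ∎

*Remark.* Step 3 of [KW, Appendix B] asserts that every pushout of a vertexwise embedding is a vertexwise embedding. This is false for commutative monoids, which arise from $\mathcal F=\mathrm{FinSet}$. Push out the discrete inclusion $\mathbb N\subset\mathbb Z$ along the map $\mathbb N\to(\{0,1\},\cdot)$ sending the generator to $0$. The element $0$ becomes invertible, so the pushout is trivial. Lemma 6 supplies the statement that is actually needed.

### Factorizations

Let $I$ and $J$ be the generating cofibrations and generating trivial cofibrations of $\mathcal C$. With $v$ running over representatives of the isomorphism classes of vertices, put

$$I'=\bigcup_v\mathrm{Fr}_v(I),\qquad J'=\bigcup_v\mathrm{Fr}_v(J).$$

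By adjunction, the maps with the right lifting property against $I'$ are the trivial fibrations. Those with that property against $J'$ are the fibrations. Hence relative $I'$-cell complexes are cofibrations, and relative $J'$-cell complexes are anodyne.

**Lemma 7.** *Every object $\mathrm{Fr}_vS$ is small relative to the cofibrations.*

*Proof.* Let $(O_\alpha)_{\alpha<\lambda}$ be a $\lambda$-sequence of cofibrations with colimit $O$. We need

$$\mathrm{colim}_\alpha\,\mathcal C(S,O_\alpha v)\to\mathcal C(S,Ov)$$

to be bijective for all sufficiently large regular $\lambda$. Under B(1) this is immediate, since $Ov=\mathrm{colim}\,O_\alpha v$.

For spaces, take $\lambda>|S|$. Each $O_\alpha\to O$ is a transfinite composite of cofibrations, hence a cofibration. By Lemma 6, the $O_\alpha v$ are subspaces of $Ov$. They cover it because filtered colimits are pointwise. By regularity of $\lambda$, a map $S\to Ov$ lands in one of these subspaces, and so factors continuously and uniquely through it. ∎

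The small object argument [H, Proposition 10.5.16] applies to a set $E$ of maps in a cocomplete category whose domains are small relative to the relative $E$-cell complexes. It factors every map functorially as a relative $E$-cell complex followed by a map with the right lifting property against $E$.

Applied to $I'$, it factors every map as a cofibration followed by a trivial fibration. Applied to $J'$, it factors every map as an anodyne map followed by a fibration.

### Acyclicity

The next proof is Quillen's path object argument. Lemma 5 lets us run it directly on lax functors.

**Lemma 8.** *Every anodyne map $j:A\to B$ is a weak equivalence.*

*Proof.* Lifting against the fibration $RA\to *$ gives $r:B\to RA$ with $rj=\eta_A$. Write

$$RB\xrightarrow{c}PRB\xrightarrow{(p_0,p_1)}RB\times RB$$

for the factorization from B(3), where the product is pointwise. Since $Rj\circ r\circ j=\eta_Bj$, the square

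$$\begin{array}{ccc}A&\xrightarrow{\ c\,\eta_Bj\ }&PRB\\ {\scriptstyle j}\big\downarrow&&\big\downarrow{\scriptstyle(p_0,p_1)}\\ B&\xrightarrow{(\eta_B,\ Rj\circ r)}&RB\times RB\end{array}$$

commutes. It therefore has a lift $h:B\to PRB$.

Both $p_i$ are weak equivalences, since $p_ic=\mathrm{id}$. As $p_0h=\eta_B$, the map $h$ is a weak equivalence, and hence so is $p_1h=Rj\circ r$.

Weak equivalences in a model category satisfy two-out-of-six: if $yx$ and $zy$ are weak equivalences, so are $x,y,z$. Apply this at each vertex to $j$, $r$ and $Rj$. ∎

**Conclusion.** Corollary 4 gives limits and colimits. The retract and two-out-of-three axioms are immediate. By Lemma 8, the two factorizations above are the required ones. Cofibrations lift against trivial fibrations by definition.

Finally, factor a trivial cofibration as $i=pj$, with $j$ anodyne and $p$ a fibration. By Lemma 8 and two-out-of-three, $p$ is trivial. So $i$ lifts against $p$ and is a retract of $j$. Hence $i$ lifts against all fibrations. This proves Theorem B, with generating sets $I'$ and $J'$. ∎

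## 5. Arbitrary topological spaces

The category of all spaces is not cartesian closed. Section 2 needs no assumption on $\mathcal C$, so only Corollary 4 and the topology of the cone need attention.

**Limits, colimits and free objects.** Limits in $\mathrm{Ops}(\mathcal F)$ are pointwise, since limits commute with products.

Given a diagram in $\mathrm{Ops}(\mathcal F)$, form the colimit $O$ of the underlying set-valued strong functors, using Corollary 4 for sets. Every topological cocone with target $M$ induces functions $OX\to MX$. Give $OX$ the coarsest topology making all these functions continuous.

Testing against the targets $M$ shows that the maps $O(\phi)$ and the canonical cocone are continuous, and that $OX\times OY\to O(X\otimes Y)$ is a homeomorphism. Thus $O$ is the required colimit. The same construction, using all continuous maps $S\to Mv$, gives $\mathrm{Fr}_vS$. Filtered colimits are pointwise on underlying sets, which is all that Lemma 7 uses.

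**The cone.** Give the set $KX$ Milnor's coarse topology. It is generated by the open subsets of $X\times(0,1]$ and the sets of points of height less than $\delta$, for $\delta>0$. A map into $KX$ is then continuous exactly when its height is continuous and its $X$-coordinate is continuous wherever the height is positive.

So the multiplication and the contraction $([x,s],t)\mapsto[x,st]$ are continuous, and $\kappa$ is an embedding. The rest of §4 applies unchanged. ∎

## References

- [AFG] M. Anel, M. Fiore, N. Gambino, *Operadic 2-rigs*, arXiv:2607.12705.
- [BKW] M. Batanin, J. Kock, M. Weber, *Regular patterns, substitudes, Feynman categories and operads*, Theory Appl. Categ. 33 (2018), 148–192.
- [BL] M. Blans, S. Linskens, *Free algebras via monoidal envelopes*, arXiv:2605.03150.
- [BM] C. Berger, I. Moerdijk, *Resolution of coloured operads and rectification of homotopy algebras*, Contemp. Math. 431 (2007); arXiv:math/0512576.
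- [BW] M. Barr, C. Wells, *Toposes, Triples and Theories*, Springer, 1985.
- [C] G. Caviglia, *The Dwyer–Kan model structure for enriched coloured PROPs*, arXiv:1510.01289.
- [CFM] V. Carmona, R. Flores, F. Muro, *A model structure for locally constant factorization algebras*, arXiv:2107.14174.
- [F] B. Fresse, *Props in model categories and homotopy invariance of structures*, Georgian Math. J. 17 (2010); arXiv:0812.2738.
- [FP] T. Fritz, P. Perrone, *A criterion for Kan extensions of lax monoidal functors*, arXiv:1809.10481.
- [G] E. Getzler, *Operads revisited*, Progr. Math. 269 (2009); arXiv:math/0701767.
- [H] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [KW] R. M. Kaufmann, B. C. Ward, *Feynman categories*, Astérisque 387 (2017); arXiv:1312.1269.
- [L] F. E. J. Linton, *Coequalizers in categories of algebras*, in Lecture Notes in Math. 80, Springer, 1969.
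- [Q] D. Quillen, *Homotopical Algebra*, Lecture Notes in Math. 43, Springer, 1967, §II.4.
- [SS] S. Schwede, B. Shipley, *Algebras and modules in monoidal model categories*, Proc. London Math. Soc. 80 (2000), 491–511.
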